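# Jumping conics and the singular locus of the theta divisor of a Fano threefold of genus 7

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a general prime Fano threefold of genus 7. Iliev and Markushevich proved that the moduli space of stable rank 2 bundles on $X$ with $c_1=-K_X$ and $\deg c_2=6$ is irreducible, and that the Abel–Jacobi map sends it birationally to the singular locus of the theta divisor. We give a short proof. The jumping conics of such a bundle form a divisor on the symmetric square of the orthogonal curve. This divisor is defined by a $g^1_6$, which is the Abel–Jacobi image of the bundle up to translation.

## 1. Introduction

We work over $\mathbb C$, and "general" refers to a dense Zariski open set. Let $X\subset\mathbb P^8$ be a general prime Fano threefold of genus 7, with hyperplane class $h=-K_X$. Let $\Gamma$ be Mukai's orthogonal curve (§2), with canonical class $K$ and theta divisor $\Theta\subset\operatorname{Pic}^6\Gamma$. Each $\xi\in\Gamma^{(2)}$ determines a conic $Z_\xi\subset X$ (§3).

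Write $J^d(X)$ for the 1-cycles of degree $d$ modulo Abel–Jacobi equivalence. This is a torsor under the intermediate Jacobian $J(X)=J^0(X)$. Let $M$ be the moduli scheme of stable rank 2 vector bundles on $X$ with $c_1=h$ and $\deg c_2=6$.

**Theorem** (Iliev–Markushevich).

**(a)** *There are isomorphisms $\varphi:J^d(X)\to\operatorname{Pic}^{5d}\Gamma$, compatible with addition, such that $\varphi(Z_\xi)=K-\xi$. For $d=0$, $\varphi$ preserves the principal polarizations.*

**(b)** *$M$ is irreducible and generically smooth of dimension 3. The map $\beta(E)=\varphi(c_2(E))$ is a morphism, and it sends $M$ birationally to the singular locus of $3K-\Theta\subset\operatorname{Pic}^{30}\Gamma$.*

**(c)** *Serre's construction identifies the family of smooth elliptic sextics in $X$ with a dense open subset of a $\mathbb P^3$-bundle over $M$. In particular this family is irreducible of dimension 6. Its Abel–Jacobi map is the projection to $M$ followed by $\beta$.*

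This contains the main result of [IM], namely Theorem 6.4 and Corollary 7.5 there. The formula for conics determines $\varphi$ in even degrees, so our normalization agrees with theirs [IM, 3.7, 3.8].

**Previous proofs.** The proof in [IM] uses the Iskovskikh–Prokhorov–Takeuchi flops and a study of lines, conics, cubics, quartics and reducible sextics on $X$. It also needs several monodromy arguments, Perrin's irreducibility theorems for curves on the spinor tenfold, and a case analysis of degenerate sextics.

The other proof I know is due to Brambilla and Faenzi [BF]. It rests on the identification of $\Gamma$ with the moduli space of bundles with $c_2=5$ [IM0], on Kuznetsov's semiorthogonal decomposition of $D^b(X)$ [Ku], and on Borel–Weil–Bott computations. It gives the strongest known result: the projective moduli space of sheaves is isomorphic to the Brill–Noether locus $W^1_6(\Gamma)$. That refinement is not reproved here.

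**What is new.** The contribution is the proof, which uses none of the tools just listed and no result of those four papers. The quadrics through $X$ and those through $\Gamma$ are parametrized by the same vector space. The argument has three steps.

1. By the Clifford relation, a quadric through $X$ contains the plane of $Z_\xi$ exactly when the corresponding quadric through $\Gamma$ contains the secant line of $\xi$.
2. Every $E\in M$ has four independent sections, hence a Plücker quadric $q_E$ through $X$. At most two bundles have the same quadric.
3. The jumping conics of $E$ correspond to the secants of a pencil $L\in W^1_6$, and their planes lie in $q_E$. So $q_E$ corresponds to the rank 4 quadric of $L$.

Since $L$ and $K-L$ have the same quadric, at most two bundles lie over this pair. A dimension count then gives irreducibility and birationality together. All bundles are treated at once, whether or not they are globally generated.

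Several ingredients are borrowed ideas. The construction of $Z_\xi$ is that of [IM, Proposition 2.2], based on [Mu2]; we prove what we need about it. Restriction to a K3 section is used in both [IM] and [BF]. The relation between rank 2 bundles and rank 6 quadrics is classical; see [Mu1, Example 0.9]. Jumping divisors go back to Barth [Ba], and Faenzi [Fa] studied jumping conics in genus 12.

## 2. Standard facts

**Spinors.** Let $V$ be a 10-dimensional space with a nondegenerate symmetric form $(\ ,\ )$. The half-spin representations $S^+$ and $S^-$ have dimension 16 and are dual under a pairing $\langle\ ,\ \rangle$. Vectors act by maps $S^\pm\to S^\mp$ satisfying
$$vw+wv=2(v,w),\qquad \langle vs,s'\rangle=\langle vs',s\rangle. \tag{1}$$
The quadrics $q_v(s)=\langle vs,s\rangle$ cut out the smooth spinor tenfolds $\Sigma^\pm\subset\mathbb P(S^\pm)$, whose linear subspaces have dimension at most 4. For isotropic $w\ne0$, the spaces
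$$S_w^\pm=\ker(w|_{S^\pm})=wS^\mp$$
have dimension 8 and are annihilators of each other. The *vertex* of a quadric is its projectivized kernel.

**Mukai's model** [Mu2], [IP]. Let $A\subset S^+$ be a general subspace of dimension 9, and let $B=A^\perp\subset S^-$. Then
$$X=\Sigma^+\cap\mathbb P(A),\qquad \Gamma=\Sigma^-\cap\mathbb P(B).$$
Both intersections are transverse and linearly normal, and $\Gamma$ is a general canonical curve of genus 7. The maps $v\mapsto q_v|_A$ and $v\mapsto q_v|_B$ identify $V$ with the spaces of quadrics through $X$ and through $\Gamma$.

We have $\operatorname{Pic}X=\mathbb Zh$, $h^3=12$, $H^4(X,\mathbb Z)\cong\mathbb Z$ and $\dim J(X)=7$. In particular $X$ contains no plane, and its hyperplane sections are integral.

**Brill–Noether theory** [ACGH, Chapters V, VI]. The curve $\Gamma$ has no $g^1_4$ and no $g^2_6$, and $W^1_6=\operatorname{Sing}\Theta$ is irreducible of dimension 3.

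Let $L\in W^1_6$, and choose bases $s_1,s_2$ of $H^0(L)$ and $t_1,t_2$ of $H^0(K-L)$. By the Gieseker–Petri theorem the four linear forms $s_it_j$ are independent; in particular $L\ne K-L$. The rank 4 quadric $Q_L=\{\det(s_it_j)=0\}\subset\mathbb P(B)$ is the union of the spans of the divisors in $|L|$. Clearly $Q_L=Q_{K-L}$.

**The symmetric square.** Put $F=\Gamma^{(2)}$. The rule $y\mapsto y+\Gamma$ identifies $\operatorname{Pic}\Gamma$ with a union of connected components of $\operatorname{Pic}F$. We use the same letter for a class and its image. The double cover $\sigma:\Gamma\times\Gamma\to F$ defines a class $\delta$ by $\sigma_*\mathcal O=\mathcal O\oplus\mathcal O(-\delta)$. Since $\sigma^*N=N\boxtimes N$ for $N\in\operatorname{Pic}\Gamma$, we have
$$H^0(F,N)=\operatorname{Sym}^2H^0(\Gamma,N),\qquad H^0(F,N-\delta)=\Lambda^2H^0(\Gamma,N). \tag{2}$$
The bundle $N^{[2]}$ with fibres $H^0(N|_\xi)$ has determinant $N-\delta$. The group $H^2(F,\mathbb Z)$ is torsion-free.

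**Stability and restriction.** When the Picard group is $\mathbb Zh$, a rank 2 bundle $E$ with $c_1=h$ is stable if and only if $E^\vee=E(-1)$ has no sections. Its nonzero sections then vanish in codimension at least 2.

A very general hyperplane section $Y\subset X$ is a K3 surface with $\operatorname{Pic}Y=\mathbb Zh$ [Mo]. The restriction of a slope-semistable rank 2 bundle on $X$ to a general hyperplane section is slope-semistable [Ma, Theorem 3.1]. So for each $E\in M$ there is such a $Y$ with $E|_Y$ stable.

## 3. Conics and the Abel–Jacobi map

**Lemma 1.** *If $x\in X$ lies in the vertex of $q_v|_A$, then $vx=0$. The same holds for $\Gamma$ and $q_v|_B$.*

*Proof.* The linear form $vx$ is half the differential of $q_v$ at $x$, so it vanishes on the affine tangent space of $\Sigma^+$ at $x$. By hypothesis it also vanishes on $A$. These two spaces span $S^+$, by transversality. The proof for $\Gamma$ is identical. ∎

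Let $w\neq0$ be isotropic. By (1), $q_v(ws)=\langle wvws,s\rangle=2(v,w)q_w(s)$. Thus
$$q_v|_{S_w^\pm}=(v,w)\,c_w\qquad\text{for all }v\in V, \tag{3}$$
where $c_w(ws)=2q_w(s)$ is a nondegenerate quadratic form on $S_w^\pm$.

By (3), a point outside $\Sigma^-$ lies in $\mathbb P(S_w^-)$ for at most one $[w]$. These 7-dimensional projective spaces are parametrized by the 8-dimensional quadric $Q^8\subset\mathbb P(V)$. Their union is therefore closed of dimension 15, so it is all of $\mathbb P(S^-)$.

**Lemma 2.** *There is a morphism $F\to Q^8$, $\xi\mapsto[w_\xi]$, with the following properties.*

*(i) $\Gamma\cap\mathbb P(S^-_{w_\xi})=\xi$, and $Z_\xi:=X\cap\mathbb P(S^+_{w_\xi})$ is a plane conic, smooth for general $\xi$.*

*(ii) $q_v$ vanishes on the line $\langle\xi\rangle$ $\iff$ $(v,w_\xi)=0$ $\iff$ $q_v$ vanishes on the plane $\langle Z_\xi\rangle$.*

*(iii) The pull-back of $\mathcal O(1)$ has class $t:=K-2\delta$.*

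*Proof.* The quadratic forms on $\langle\xi\rangle$ that vanish on $\xi$ form the line bundle
$$\ker\bigl(\operatorname{Sym}^2K^{[2]}\to(2K)^{[2]}\bigr),$$
of class $3(K-\delta)-(2K-\delta)=t$. The $q_v$ generate it, because $\Gamma$ contains no line. This defines a morphism $\xi\mapsto[w_\xi]\in\mathbb P(V^*)=\mathbb P(V)$ satisfying (iii) and the first equivalence in (ii).

Any point of $\langle\xi\rangle\setminus\xi$ lies in some $\mathbb P(S_w^-)$, and (3) forces $[w]=[w_\xi]$. So $w=w_\xi$ is isotropic and $\langle\xi\rangle\subset\mathbb P(B\cap S_w^-)$. Equality holds, since otherwise $\Gamma$ would contain a conic by (3).

As $(A+S_w^+)^\perp=B\cap S_w^-$ has dimension 2, we get $\dim(A\cap S_w^+)=9+8-14=3$. Since $X$ contains no plane, (3) shows that $Z_\xi$ is the conic $c_w=0$ in $\mathbb P(A\cap S_w^+)$. It also gives the second equivalence in (ii).

Conversely, if $\dim(A\cap S_w^+)=3$, then $\mathbb P(B\cap S_w^-)$ is a secant line by (3), so $[w]$ is some $[w_\xi]$. Now let $A$ vary. The pairs $([w],A)$ with $\dim(A\cap S_w^+)=3$ form an irreducible variety, on which $A\cap S_w^+$ can be any 3-dimensional subspace of $S_w^+$. Since $c_w$ is nondegenerate, $Z_\xi$ is smooth for general $A$ and $\xi$. ∎

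For $v\ne0$, let $\Delta_v\subset F$ be the zero scheme of $(v,w_\xi)$. For distinct $y,y'\in\Gamma$, part (ii) says that
$$y+y'\in\Delta_v\iff\langle vy,y'\rangle=0. \tag{4}$$
Since $\Gamma$ spans $\mathbb P(B)$ and $q_v|_B\neq0$, the scheme $\Delta_v$ is a divisor, of class $t$.

**The map $\varphi$.** On $Q^8$ the spaces $S_w^+$ form a rank 8 bundle. By (3) it has a nondegenerate quadratic form with values in $\mathcal O(-1)$, so its determinant is $\mathcal O(-4)$. Let $\mathcal S$ be its pull-back to $F$, and let $\mathcal A$ be the subbundle with fibres $A\cap S^+_{w_\xi}$. The exact sequence
$$0\to\mathcal A\to\mathcal S\to B^*\otimes\mathcal O_F\to K^{[2]}\to0$$
gives
$$c_1(\mathcal A)=-4t+K-\delta=-3K+7\delta. \tag{5}$$

The conics form a divisor $\mathcal Z$ of class $2h-t$ in the plane bundle $\mathbb P(\mathcal A)$. Write $\pi$ for the projection to $F$. Viewed as a correspondence in $X\times F$, the family $\mathcal Z$ sends a 1-cycle $z$ on $X$ to the class
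$$\gamma(z)=\pi_*\bigl((z\times F)\cdot\mathcal Z\bigr)\in\operatorname{Pic}F.$$
Define
$$\varphi(z)=\gamma(z)+(\deg z)\,\delta.$$
By (5),
$$\gamma(h^2)=\pi_*\bigl(h^2(2h-t)\bigr)=-2c_1(\mathcal A)-t=5K-12\delta,$$
so $\varphi(h^2)=5K$. The cohomology class of $\varphi(z)$ is proportional to $\deg z$. It follows that $\varphi(z)\in\operatorname{Pic}^{5\deg z}\Gamma$.

Correspondences are compatible with Abel–Jacobi maps. Hence $\varphi$ induces additive maps $J^d(X)\to\operatorname{Pic}^{5d}\Gamma$, and for $d=0$ a homomorphism of abelian varieties.

**Proof of Theorem (a).** Take $\xi$ with $Z_\xi$ smooth, and put $u=w_\xi$. For $\eta\ne\xi$ the vectors $u$ and $w_\eta$ are independent, so by (3) every $q_v$ vanishes on $S_u^+\cap S^+_{w_\eta}$. Thus the scheme $Z_\xi\cap Z_\eta$ is a linear subspace of a smooth conic. It is empty or a reduced point.

Consequently, over $F\setminus\{\xi\}$, the scheme $(Z_\xi\times F)\cap\mathcal Z$ embeds in $F$. On this scheme we have $ux=w_\eta x=0$, and hence $(u,w_\eta)=0$ by (1). So it embeds in $\Delta_u$. The intersection is therefore proper, and $\Delta_u-\gamma(Z_\xi)$ is an effective divisor contained in $\Delta_u$. Its class is
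$$N_\xi:=K-\varphi(Z_\xi)\in\operatorname{Pic}^2\Gamma.$$

Since $\Gamma$ is not hyperelliptic, (2) shows that this divisor is $(z_1+\Gamma)+(z_2+\Gamma)$, where $N_\xi=z_1+z_2$. By (4), each $z_i$ lies in the vertex of $q_u|_B$. Lemmas 1 and 2(i) then give $z_i\in\xi$.

So for general $(y_1,y_2)\in\Gamma\times\Gamma$, the class $N_{y_1+y_2}$ equals $y_1+y_2$, $2y_1$ or $2y_2$. It depends algebraically on $(y_1,y_2)$, so one of these three identities holds everywhere. Symmetry excludes the last two. Hence $\varphi(Z_\xi)=K-\xi$.

Fix $y_0\in\Gamma$. The family of conics $Z_{y_0+y}$ induces a homomorphism $\psi:J(\Gamma)\to J(X)$ with $\varphi\psi=-1$. Both varieties have dimension 7, so $\varphi$ is an isomorphism.

For very general $\Gamma$, the Néron–Severi group of $J(\Gamma)$ is generated by the theta class, so $\varphi$ preserves the principal polarizations. This is a condition on integral cohomology, locally constant in $A$. It therefore holds for general $A$. ∎

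## 4. The quadric of a bundle

**Lemma 3.** *Every $E\in M$ satisfies $h^0(E)=4$, $H^i(E)=0$ for $i>0$, and $H^i(E(-1))=0$ for all $i$. Every component of $M$ has dimension at least 3.*

*Proof.* Choose $Y$ as in §2, with $E_Y=E|_Y$ stable. For a bundle $G$ on $Y$ of rank $r$ with $c_1=h$ and $c_2=6$, Riemann–Roch gives
$$\chi(G)=2r,\qquad\chi(G,G)=2r^2-12.$$
If $G$ is stable, then $\chi(G,G)\le2$ by Serre duality, so $r\le2$.

A nonsplit extension $0\to\mathcal O_Y\to G\to E_Y\to0$ would be stable. Indeed, a saturated destabilizing subsheaf $G'$ is locally free of rank at most 2, with $c_1(G')\ge h$. Its image in $E_Y$ also has $c_1\ge h$, so it has rank 2. Then $G'\to E_Y$ is an isomorphism, by comparing determinants, and the extension splits.

No such extension can exist, since $G$ has rank 3. Thus $H^1(E_Y)=\operatorname{Ext}^1(E_Y,\mathcal O_Y)^*=0$. Also $H^2(E_Y)=0$ by stability, so $h^0(E_Y)=4$.

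A nonzero section gives $0\to\mathcal O_Y\to E_Y\to\mathcal I_P(1)\to0$, with $P$ of length 6. Then $h^1(\mathcal I_P(1))\le h^2(\mathcal O_Y)=1$, so $P$ imposes at least five conditions on linear forms. The Hilbert function of a finite scheme increases strictly until it reaches the length. Therefore $H^1(\mathcal I_P(k))=0$ for $k\ge2$, and so $H^1(E_Y(k))=0$ for all $k\ge0$.

It follows that $H^2(E(k-1))\to H^2(E(k))$ is injective for $k\ge0$. Serre vanishing gives $H^2(E(-1))=0$, and stability gives $H^0(E(-1))=0$. Since $H^i(E(-1))$ is dual to $H^{3-i}(E(-1))$, all four groups vanish. Hence $H^i(E)\cong H^i(E_Y)$.

Finally, $-4=\chi(E_Y,E_Y)=\chi(E,E)-\chi(E,E(-1))=2\chi(E,E)$. Stability gives $\operatorname{Hom}(E,E)=\mathbb C$ and $\operatorname{Ext}^3(E,E)=0$. Deformation theory now gives $\dim_EM\ge\operatorname{ext}^1(E,E)-\operatorname{ext}^2(E,E)=3$. ∎

Let $E\in M$ and $H=H^0(E)$. The transpose of the wedge product $\Lambda^2H\to H^0(\mathcal O_X(1))=A^*$ is a linear map
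$$p:A\to\Lambda^2H^*.$$
For $x\in X$, we have $p(x)\ne0$ exactly when $H$ generates $E$ at $x$. In that case $p(x)$ is the Plücker point of the quotient $H\to E|_x$. Let $\operatorname{Pl}$ be the Plücker quadratic form on $\Lambda^2H^*$. Then
$$q_E:=\operatorname{Pl}\circ\,p$$
is a quadric through $X$, defined up to a scalar.

**Lemma 4.** *The quadric $q_E$ has rank 5 or 6, and $E$ is globally generated away from its vertex. At most two bundles in $M$ have the same quadric.*

*Proof.* Suppose $s\wedge s'=0$ for independent $s,s'\in H$. Then $s$ and $s'$ lie in an invertible subsheaf of $E$, which must be $\mathcal O(k)$ with $k\ge1$. This contradicts stability.

So the kernel of $\Lambda^2H\to A^*$ contains no nonzero decomposable vector. It is therefore zero, or spanned by one vector that is not isotropic for the Plücker form. In both cases $\operatorname{Pl}$ is nondegenerate on its annihilator $p(A)$. Thus $q_E$ has rank 6 or 5, and $\ker q_E=\ker p$.

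Away from the vertex, $E$ is the pull-back of a dual spinor bundle on the smooth quadric in $\mathbb P(A/\ker q_E)$. There are two such bundles on $Q^4=\operatorname{Gr}(2,4)$, namely the universal quotient and the dual of the universal subbundle. On $Q^3$ there is one, their common restriction.

The vertex meets $X$ in codimension at least 2, because the hyperplane sections of $X$ are integral. So $E$ is determined by its restriction to the complement of the vertex. ∎

**Lemma 5.** *$M$ contains a globally generated bundle at which it is smooth of dimension 3.*

*Proof.* We first show that there is a non-isotropic $v\in V$ such that

$(*)$ $R=\ker(q_v|_A)$ has dimension 3, and the restriction map $V\to\operatorname{Sym}^2R^*$ is surjective.

Condition $(*)$ says that $V\to\operatorname{Sym}^2A^*$ meets the locus of rank 6 forms transversally at $v$. Transverse intersections persist under small deformations. So it suffices to find one pair $(A,v)$, with no smoothness condition on $X$.

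Write $V=V_6\perp V_4$. Under $\operatorname{Spin}_6\times\operatorname{Spin}_4=SL_4\times SL_2\times SL_2$, the space $S^+$ has a summand $T=\mathbb C^2\otimes\mathbb C^4$. The module $\operatorname{Sym}^2T^*$ has two irreducible summands, of dimensions 30 and 6, and the second is spanned by the $2\times2$ minors. The map $V\to\operatorname{Sym}^2T^*$ is nonzero because $\Sigma^+$ contains no $\mathbb P^7$. By Schur's lemma it kills $V_4$ and maps $V_6$ onto the span of the minors.

Let $R\subset T$ consist of the matrices
$$\begin{pmatrix}a&b&c&0\\0&a&b&c\end{pmatrix}.$$
Their minors $a^2,\ ab,\ ac,\ b^2-ac,\ bc,\ c^2$ span $\operatorname{Sym}^2R^*$. Take a non-isotropic $v\in V_4$. Then $q_v$ vanishes on $R$, and it is nondegenerate on $S^+$ by (1). With orthogonals taken for $q_v$, let $A$ be the preimage of a nondegenerate 6-dimensional subspace of $R^\perp/R$. This pair satisfies $(*)$.

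Return to general $A$, with a non-isotropic $v$ satisfying $(*)$. By Lemma 1, $\mathbb P(R)$ misses $X$. Projection from it gives a morphism $X\to Q^4=\operatorname{Gr}(2,4)$. Let $E$ be the pull-back of the universal quotient bundle.

The bundle $E$ is globally generated with $c_1=h$. The relation $c_1^3=2c_1c_2$ on the Grassmannian gives $\deg c_2(E)=6$. A nonzero map $E\to\mathcal O_X$ would split and force $c_2=0$, so $E$ is stable. The four tautological sections are independent, since the image of $X$ spans $\mathbb P^5$. They form a basis of $H$, so $p$ is the projection $A\to A/R$ and $q_E=q_v|_A$.

Consider a first-order deformation of $E$. Since $H^1(E)=0$, the four sections extend. The deformation is thus pulled back from the Grassmannian by a deformation $p+\epsilon\dot p$ of $p$. Its quadric is $q_E+\epsilon\dot q$, where $\dot q$ vanishes on $X$ and, as a bilinear form,
$$\dot q(x,x')=\operatorname{Pl}(\dot px,px')+\operatorname{Pl}(px,\dot px').$$
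In particular $\dot q|_R=0$. We obtain a linear map
$$T_EM\to\ker(V\to\operatorname{Sym}^2R^*)/\mathbb Cv\cong\mathbb C^3.$$

Suppose $\dot q\in\mathbb Cq_E$. Taking $x\in R$ in the formula shows that $\dot p(R)=0$, so $\dot p=gp$ for an endomorphism $g$ of $\Lambda^2H^*$. The formula then gives $g\in\mathbb C\oplus\mathfrak{so}_6=\mathfrak{gl}_4$. A change of basis of the sections makes $\dot p=0$, so the deformation is trivial. Thus $\dim T_EM\le3$, and Lemma 3 finishes the proof. ∎

## 5. Jumping conics

Call $Z_\xi$ a *jumping conic* of $E$ if $H^0(Z_\xi,E^\vee)\ne0$.

**Proposition 6.** *Let $E\in M$, write $q_E=q_v|_A$, and put $L_E=\beta(E)-2K$. Then $L_E\in W^1_6$, and $q_v|_B$ is an equation of $Q_{L_E}$. Moreover, $\beta:M\to\operatorname{Pic}^{30}\Gamma$ is a morphism.*

*Proof.* **Step 1: jumping conics belong to $\Delta_v$.** Let $\xi\notin\Delta_v$ and $Z=Z_\xi$. A point $x\in Z$ in the vertex of $q_E$ would satisfy $vx=w_\xi x=0$ by Lemma 1. This would give $(v,w_\xi)=0$ by (1). So $Z$ misses the vertex, and $H$ generates $E|_Z$.

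Suppose there is a nonzero map $E|_Z\to\mathcal O_Z$. The induced map $H\to H^0(\mathcal O_Z)=\mathbb C$ is nonzero, so $E|_Z\to\mathcal O_Z$ is surjective. Its kernel is a line bundle containing the restrictions of three independent sections $s_1,s_2,s_3\in H$.

The linear forms $p_{ij}=s_i\wedge s_j$ with $i,j\le3$ vanish on the scheme $Z$, hence on its plane. After completing the basis of $H$, we see that
$$q_E=p_{12}p_{34}-p_{13}p_{24}+p_{23}p_{14}$$
also vanishes on the plane. This contradicts Lemma 2(ii).

**Step 2: the class of the jumping divisor.** We have $\chi(E^\vee|_{Z_\xi})=0$. So $R\pi_*(E^\vee|_{\mathcal Z})$ is locally represented by a square matrix, whose determinant vanishes exactly at the jumping conics. By Step 1 these determinants define an effective divisor $D_E$ supported in $\Delta_v$. Its class is $-c_1(R\pi_*(E^\vee|_{\mathcal Z}))$.

Let $C$ be the zero curve of a nonzero section of $E$. The Koszul complex gives
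$$[E^\vee]=[\mathcal O_X]+[\mathcal O_X(-1)]-[\mathcal O_C]$$
in the Grothendieck group. We pull each term back to $\mathcal Z$ and push it forward to $F$.

- The first term gives $R\pi_*\mathcal O_{\mathcal Z}=\mathcal O_F$.
- For the second, use $0\to\mathcal O(t-3h)\to\mathcal O(-h)\to\mathcal O_{\mathcal Z}(-h)\to0$ on $\mathbb P(\mathcal A)$. The only nonzero direct image is $R^1\pi_*\mathcal O_{\mathcal Z}(-h)=\mathcal O(t)\otimes\det\mathcal A$.
- The image of $[\mathcal O_C]$ has first Chern class $\gamma(C)=\beta(E)-6\delta$. This is the compatibility of products and push-forwards of cycles with those in the graded Grothendieck ring [Fu, Examples 15.1.5, 15.3.6].

Using (5), we find
$$D_E\sim t+c_1(\mathcal A)+\gamma(C)=\beta(E)-2K-\delta=L_E-\delta.$$
This expresses $\beta(E)$ through a determinant of cohomology, which is defined in families. Hence $\beta$ is a morphism.

**Step 3: the pencil.** By (2), the equation of $D_E$ is a nonzero element of $\Lambda^2H^0(L_E)$. Since $\deg L_E=6$, we get $L_E\in W^1_6$ and $h^0(L_E)=2$. The equation is therefore the wedge product of a basis. It vanishes at $y+y'$ whenever $y$ and $y'$ are distinct points of a divisor in $|L_E|$.

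The pencil has at most one base point, counted with multiplicity, because $\Gamma$ has no $g^1_4$. So a general $D\in|L_E|$ is reduced. Since $D_E$ is supported in $\Delta_v$, (4) shows that the points of $D$ are pairwise orthogonal for $q_v$. They are also isotropic, so $q_v$ vanishes on the span of $D$. These spans are dense in $Q_{L_E}$, and $q_v|_B\ne0$. Thus $q_v|_B$ is an equation of $Q_{L_E}$. ∎

**Proof of Theorem (b).** By Proposition 6, $Q_{L_E}$ determines $[v]$, and hence $q_E$. Since $Q_L=Q_{K-L}$, Lemma 4 gives:

> For each $L\in W^1_6$, at most two bundles $E\in M$ satisfy $L_E\in\{L,\,K-L\}$.

In particular $E\mapsto L_E$ has finite fibres. By Lemmas 3 and 5, $M$ is nonempty and its components have dimension at least 3. So every component has dimension 3 and dominates the irreducible threefold $W^1_6$.

For general $L$, the two distinct points $L$ and $K-L$ both lie in the image. Each therefore has exactly one preimage. Two components of $M$ would give two preimages of a general point, so $M$ is irreducible.

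By Lemma 5, $M$ is generically smooth. In characteristic zero, the dominant and generically injective map $E\mapsto L_E$ is then birational. Finally, $\beta(E)=2K+L_E$, and
$$2K+W^1_6=3K-W^1_6=\operatorname{Sing}(3K-\Theta).\qquad\text{∎}$$

**Proof of Theorem (c).** Let $\mathcal C$ be the family of local complete intersection curves $C\subset X$ of degree 6 with $h^0(\mathcal O_C)=1$ and $\omega_C\cong\mathcal O_C$. For such a curve, $\operatorname{Ext}^1(\mathcal I_C(1),\mathcal O_X)=H^1(\mathcal O_C)^*$ has dimension one. Serre's construction [Ha, Theorem 1.1, Remark 1.1.1] gives a unique pair $(E,[s])$ with $E$ locally free and
$$0\to\mathcal O_X\xrightarrow{\,s\,}E\to\mathcal I_C(1)\to0.$$
Here $H^0(E(-1))=0$, so $E\in M$. Also $c_2(E)=[C]$, so $\varphi(C)=\beta(E)$.

Conversely, a nonzero section of any $E\in M$ vanishes on a sextic $C$ with $\omega_C\cong\mathcal O_C$. Lemma 3 gives $H^1(\mathcal I_C)=H^1(E(-1))=0$, so $C\in\mathcal C$.

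By Lemma 3 and base change, $\mathcal C$ is thus the $\mathbb P^3$-bundle over $M$ with fibres $\mathbb PH^0(E)$. It is irreducible of dimension 6. The smooth curves form an open subset, which is nonempty by Bertini's theorem applied to the globally generated bundle of Lemma 5. ∎
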